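\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\St}{\mathrm{SS}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
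\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Tb}{\overline{T}}

\begin{document}

\title[Higher rank Euler, Kolyvagin and Stark systems]{On higher rank Euler, Kolyvagin and Stark systems:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Sakamoto and Sano have shown that higher rank Euler systems control the Fitting ideals of Selmer modules over group rings. We give a short proof of their theorem that uses no earlier result about Euler, Kolyvagin or Stark systems. The Kolyvagin relations are rewritten as linear equations for a generating polynomial, and this replaces the study of the graph of core vertices. The Kolyvagin derivative is read off from the leading term of an Euler system class, in all ranks at once. Two of the original hypotheses are not needed.
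\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Discussion of the main result}
Let $T$ be a $p$-adic representation of a number field $K$ with coefficient ring $\cO$, and let $F/K$ be a finite abelian $p$-extension with group $G$. The main theorem of Burns, Sakamoto and Sano in \cite[Th.~3.6]{bss3} concerns two maps
\[ \ES_r \xrightarrow{\ \cD_r\ } \KS_r \xleftarrow{\ \Reg\ } \St_r \]
between the modules of Euler, Kolyvagin and Stark systems of rank $r$. It states that the derivative $\cD_r$ exists for every $r>0$. When $r$ is the core rank, it states that the regulator $\Reg$ is an isomorphism of free $\cO[G]$-modules of rank one, that these systems compute the Fitting ideals of a Selmer module, and that $\cD_r$ is surjective if certain local invariants vanish. The precise statement is Theorem \ref{main} below.

The proof in \cite{bss3} verifies the hypotheses of the general theory of \cite{bss2}, which in turn rests on \cite{bs,MRkoly,R,sakamoto}. Three steps in that chain are long, and in this article we replace each by a direct argument.

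The first is the bijectivity of $\Reg$. Following \cite[\S4.3]{MRkoly}, this is proved in \cite[\S5]{bss2} by showing that a graph of `core vertices' is connected and then treating the remaining vertices by induction. We observe instead that $(\kappa_\fd)_\fd$ is a Kolyvagin system exactly when its generating polynomials $\kappa(t)=\sum_{\fd\mid\fn}\kappa_\fd\prod_{\fq\mid\fd}t_\fq$ satisfy
\[ (v_\fq-t_\fq\varphi_\fq)\,\kappa(t)=0\qquad(\fq\mid\fn), \]
where $v_\fq$ and $\varphi_\fq$ are the singular and finite coordinates at $\fq$. By linear algebra, any solution is a rational function times a standard one. Applying $\varphi_\fq$ shows that this function does not depend on $t_\fq$, and bijectivity follows (see \S\ref{koly sec}).

The second is the construction of $\cD_r$. In \cite[\S6]{bss2} this is reduced to rank one, where it depends on \cite[Ch.~4]{R} and \cite[App.~A]{MRkoly}. We regard an Euler system class as an alternating form with values in a group ring, and define the Kolyvagin system by expanding its leading term. The finite-singular relation and the transverse condition then both follow from the relation that defines the tame Galois group (see \S\ref{der sec}).

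The third is the surjectivity of $\cD_r$, which depends on the computation in \cite{bs} of the derivatives of `basic' Euler systems. We need only exhibit one element of a Fitting ideal with non-zero leading term, and the same tame relation provides it (see \S\ref{surj sec}).

The resulting proof does not use the hypotheses (H$_0$) and (H$_4$) of \cite{bss3}. It also shows that one converse implication in \cite[Th.~3.6(iii)(c)]{bss3} needs a non-vanishing condition, without which it is false (see Remark \ref{compare rem}).

\subsection{Relation to earlier work}
Several ingredients of our proof are known. Exterior biduals were introduced into the subject in \cite{bs} and \cite{sakamoto}, and their description by two-term complexes is standard (cf.\ \cite[Prop.~2.1]{sk}). The results of \S\ref{selmer sec} are due to Mazur and Rubin \cite{MRkoly,MRselmer}, Burns and Sano \cite{bs} and Sakamoto \cite{sakamoto}, apart from the passage from $T\otimes\cO[G]$ to $T$ in the core rank formula, which is from \cite{bss3}. We include proofs, which follow theirs in outline. The argument of \S\ref{pir sec} goes back to \cite[\S4.5]{MRkoly}, and the Euler system of Lemma \ref{basic} is the basic Euler system of \cite{bs}.

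Leading terms of Euler system classes were related to Kolyvagin's derivatives by Darmon \cite{darmon}, and to Kolyvagin systems by Mazur and Rubin \cite{MRdarmon}. The use of a $\ZZ_p$-extension to obtain congruences between Euler system classes goes back to \cite{kato,PR,R}. Maximal minors of matrices over tame group rings also play a role in the recent work of Xu \cite{xu}.

Sakamoto \cite{sakamoto3} has already treated cases excluded by (H$_4$). The theory has been extended in other directions by Bullach and Burns \cite{bb}, by Angurel \cite{angurel} and by Sakamoto and Kurihara \cite{sk}, whose results we do not recover. To our knowledge, the proofs of Theorem \ref{rigid} and of Propositions \ref{relations} and \ref{surjective} are new.

\subsection{General notation and standard facts}
Throughout, $p$ is an odd prime, $K$ is a number field, and `prime' means finite place. For a finite set of primes $\Sigma$, we write $G_\Sigma$ for the Galois group of the maximal extension of $K$ that is unramified at all primes outside $\Sigma$. Pontryagin duals are denoted by $(-)^\vee$ and linear duals by $(-)^*$. A square-free ideal $\fn$ has $\nu(\fn)$ prime factors, and for any family $(a_\fq)_\fq$ in a commutative ring we put $a^\fn:=\prod_{\fq\mid\fn}a_\fq$.

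For a Selmer structure $\cG$ on $A$, with dual structure $\cG^*$, we abbreviate
\[ \Sel(\cG,A):=H^1_\cG(K,A),\qquad \Sel^*(\cG,A):=H^1_{\cG^*}(K,A^\vee(1)). \]

Besides class field theory, Chebotarev's theorem, local duality and Tate's Euler characteristic formulas, we use the following facts.

\begin{itemize}
\item[(F1)] (\cite[Th.~2.3.4]{MRkoly}.) If $A$ is finite and the local conditions of $\cG_1$ are contained in those of $\cG_2$, there is an exact sequence
\begin{multline*}
\qquad 0\to\Sel(\cG_1,A)\to\Sel(\cG_2,A)\to\bigoplus_w H^1_{\cG_2}(K_w,A)/H^1_{\cG_1}(K_w,A)\\
\to\Sel^*(\cG_1,A)^\vee\to\Sel^*(\cG_2,A)^\vee\to0.
\end{multline*}
\item[(F2)] (\cite[Prop.~2.3.5]{MRkoly}.) If $A$ is a representation over a finite field of characteristic $p$ and $H^0(K,A)=H^0(K,A^\vee(1))=0$, then, summing over all places,
\[ \dim\Sel(\cG,A)-\dim\Sel^*(\cG,A)=\sum_w\bigl(\dim H^1_\cG(K_w,A)-\dim H^0(K_w,A)\bigr). \]
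\item[(F3)] (\cite[Ch.~4 and \S7.8]{nek}.) Let $\Lambda$ be a complete noetherian local ring with finite residue field of characteristic $p$, let $\Sigma$ contain the $p$-adic primes, and let $W$ be a continuous representation of $G_\Sigma$ on a finite free $\Lambda$-module. Then $R\Gamma(G_\Sigma,W)$ is perfect, and $R\Gamma(G_\Sigma,W)\otimes^{\mathbb L}_\Lambda M\simeq R\Gamma(G_\Sigma,W\otimes_\Lambda M)$ naturally in the finitely generated module $M$. For finite $\Sigma'\supseteq\Sigma$ there is an exact triangle
\[ R\Gamma(G_\Sigma,W)\to R\Gamma(G_{\Sigma'},W)\to\bigoplus_{\fq\in\Sigma'\setminus\Sigma}\bigl[W(-1)\xrightarrow{1-\Fr_\fq}W(-1)\bigr], \]
with the last complex in degrees one and two.
\end{itemize}

\section{Higher rank Euler, Kolyvagin and Stark systems}

\subsection{Notation and hypotheses}
Let $\cO$ be the valuation ring of a finite extension of $\QQ_p$, with uniformizer $\varpi$ and residue field $\Bbbk$. Let $T$ be a continuous representation of $G_K$ on a finite free $\cO$-module that ramifies at only finitely many primes, and put $\Tb:=T/\varpi T$.

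Let $K(1)$ and $K(\fq)$ denote the maximal $p$-subextensions of the ray class fields of $K$ of modulus $1$ and $\fq$. We fix an abelian pro-$p$ extension $\cK/K$ and assume throughout that
\begin{itemize}
\item $K(\fq)\subseteq\cK$ for all $\fq$ outside a set of density zero;
\item $\cK$ contains a $\ZZ_p^d$-extension $K_\infty/K$ in which no prime splits completely.
\end{itemize}

For a subextension $E/K$ of $\cK$ put $\Lambda_E:=\cO[[\Gal(E/K)]]$. If $M$ is a $\Lambda_E$-module, then $g\in G_K$ acts on $T\otimes M:=T\otimes_\cO M$ as $g\otimes g^{-1}$. We fix a finite subextension $F/K$ of $\cK$ and set
\[ G:=\Gal(F/K),\quad R:=\cO[G],\quad R_m:=R/\varpi^m,\quad \cT:=T\otimes R,\quad A_m:=T\otimes R_m. \]
The ring $R$ is local, with maximal ideal $\fm$ say. Each $R_m$ is self-injective, with socle generated by $\varpi^{m-1}\sum_{g\in G}g$. Let $S$ be the set of primes that divide $p$ or ramify in $T$ or in $F$, and let $S(E)$ be the union of $S$ with the primes that ramify in $E$.

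We use three Selmer structures on $\cT$, all unramified outside $S$. The structure $\cF_{\rm rel}$ imposes no condition at $S$. At a prime $w\in S$ not above $p$, both $\cF_{\rm can}$ and $\cF_{\rm ur}$ consist of the classes that become unramified in $H^1(K_w,\cT[1/p])$. At $w\mid p$ the structure $\cF_{\rm can}$ imposes no condition, whilst $\cF_{\rm ur}$ is the saturation of the group of universal norms from finite unramified extensions of $K_w$. In each case the quotient $H^1_{/\cF}(K_w,\cT)$ by the local condition is torsion-free. The local conditions on $A_m$ and $\Tb$ are the images of those on $\cT$, and the core rank is
\[ \chi(\cF):=\dim\Sel(\cF,\Tb)-\dim\Sel^*(\cF,\Tb). \]

For $1\le j\le\infty$ put $F_j:=FK(1)(\mu_{p^j},(\cO_K^\times)^{1/p^j})$, and let $L_j$ be the extension of $F_j$ cut out by $T/p^jT$ (by $T$ if $j=\infty$). The hypotheses, numbered as in \cite{bss3}, are as follows.
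\begin{itemize}
\item[(H$_1$)] $\Tb$ is irreducible over $\Bbbk[G_K]$.
\item[(H$_2$)] $T/(\tau-1)T\simeq\cO$ for some $\tau\in G_{F_\infty}$, which we fix.
\item[(H$_3$)] $H^1(L_\infty/K,\Tb)=H^1(L_\infty/K,\Tb^\vee(1))=0$.
\item[(H$_5^\cF$)] For $w\in S$, the map $H^1_{/\cF}(K_w,\Tb)\to H^1_{/\cF}(K_w,A_1)$ given by $\sum_{g\in G}g$ is injective.
\item[(H$_5$)] $H^0(K_w,\Tb^\vee(1))=0$ for $w\in S$.
\end{itemize}
For $\cF_{\rm can}$ and $\cF_{\rm ur}$, the condition (H$_5^\cF$) is called (H$_5^{\rm c}$) and (H$_5^{\rm u}$) in \cite{bss3}.

\emph{We assume} (H$_1$), (H$_2$) \emph{and} (H$_3$) \emph{from now on.} They imply that
\begin{equation}\label{H0} H^0(K,\Tb)=H^0(K,\Tb^\vee(1))=0. \end{equation}
Indeed, an irreducible module with non-zero invariants is trivial, and this is excluded by (H$_3$) because $L_\infty$ contains the cyclotomic $\ZZ_p$-extension of $K$.

\subsection{Auxiliary primes}\label{primes sec}
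Let $\cP_j$ be the set of primes $\fq\notin S$ for which $K(\fq)\subseteq\cK$ and Frobenius is conjugate to $\tau$ on $L_j$. Let $\cN_j$ be the set of square-free products of such primes.

A prime $\fq\in\cP_j$ splits completely in $F_j$, so ${\rm N}\fq\equiv1\pmod{p^j}$. The group $G_\fq:=\Gal(K(\fq)/K(1))$ is the inertia group at $\fq$ in $K(\fq)/K$. It is the $p$-part of the quotient of $(\cO_K/\fq)^\times$ by the global units, and so is cyclic of order divisible by $p^j$. We fix an element $\sigma_\fq$ of inertia that generates its tame quotient, and an arithmetic Frobenius element $\Fr_\fq\in G_{K_\fq}$ that is trivial on $K(\fq)$. We also fix $\lambda_\fq\in T^*$ whose reduction is non-zero on the line $\Tb^{\Fr_\fq=1}$.

Let $m\le j$. By (H$_2$), the matrix of $1-\Fr_\fq$ on $A_m$ is equivalent to ${\rm diag}(1,\dots,1,0)$. Its adjugate and $\lambda_\fq$ therefore induce isomorphisms
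\[ A_m/(\Fr_\fq-1)A_m\simeq A_m^{\Fr_\fq=1}\simeq R_m. \]
For a cocycle $z$ put
\begin{equation}\label{vphi}
v_\fq(z):=\lambda_\fq(z(\sigma_\fq)),\qquad \varphi_\fq(z):=-\lambda_\fq\bigl(\adj(1-\Fr_\fq)z(\Fr_\fq)\bigr).
\end{equation}
By inflation-restriction, these maps give an isomorphism
\begin{equation}\label{local}
(v_\fq,\varphi_\fq):H^1(K_\fq,T\otimes M)\xrightarrow{\sim}M^2
\end{equation}
that is natural in the finite $R_m$-module $M$. The kernels of $v_\fq$ and $\varphi_\fq$ are the unramified and transverse subgroups. If $\det(1-x\Fr_\fq\mid A_m)=(x-1)Q(x)$, then $-\adj(1-\Fr_\fq)=Q(\Fr_\fq^{-1})$ by Cayley--Hamilton, so $\varphi_\fq$ is the finite-singular map of \cite[\S1.2]{MRkoly}.

For pairwise coprime $\fa,\fb,\fd\in\cN_j$, the \emph{modification} $\cF^\fa_\fb(\fd)$ of $\cF$ on $A_m$ or $\Tb$ is relaxed at $\fa$, strict at $\fb$ and transverse at $\fd$. Trivial indices are omitted. By (F2),
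\begin{equation}\label{dimension}
\dim\Sel(\cF^\fa_\fb(\fd),\Tb)-\dim\Sel^*(\cF^\fa_\fb(\fd),\Tb)=\chi(\cF)+\nu(\fa)-\nu(\fb).
\end{equation}

\subsection{Exterior biduals and alternating forms}\label{forms sec}
For a module $H$ over a ring $B$, the exterior bidual ${\bigcap}^rH:=({\bigwedge}^rH^*)^*$ is the module of alternating $r$-forms on $H^*$. We write $\im(\xi)$ for the ideal of values of a form $\xi$, and call $\xi$ \emph{unimodular} if $\im(\xi)=B$. For $f\in H^*$, the contraction $f\xi$ is the form $\xi(f\wedge-)$. Contractions anticommute and have square zero.

To vary the coefficients it is convenient to put all forms on one module. Let $\Sigma\supseteq S(E)$ be finite. Since $p$ is odd, \eqref{H0} shows that $H^i(G_\Sigma,\Tb)=0$ for $i\ne1,2$. By (F3), a minimal representative of $R\Gamma(G_\Sigma,T\otimes\Lambda_E)$ is therefore a complex of finite free modules $P^1\to P^2$. Put
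\[ Y=Y_{E,\Sigma}:={\rm coker}\bigl((P^2)^*\to(P^1)^*\bigr). \]
Then, naturally in the finitely generated $\Lambda_E$-module $M$,
\begin{equation}\label{represent} H^1(G_\Sigma,T\otimes M)=\Hom_{\Lambda_E}(Y,M). \end{equation}
This property characterizes $Y$. It shows that $Y$ commutes with base change in $E$ and, as inflation is injective, that $Y_{E,\Sigma}$ is a quotient of $Y_{E,\Sigma'}$ for $\Sigma'\supseteq\Sigma$. The module
\[ \Alt^r_\Sigma(M):=\Hom_{\Lambda_E}\bigl({\textstyle\bigwedge}^rY,M\bigr) \]
is thus functorial in $M$, is unchanged when $E$ is enlarged, and grows with $\Sigma$. A form $\xi$ in this module has \emph{slices}
\[ \xi_y:=\xi(-\wedge y)\in H^1(G_\Sigma,T\otimes M)\qquad(y\in{\textstyle\bigwedge}^{r-1}Y). \]

\begin{lemma}\label{forms}
Let $B$ be $R_m$, $\Bbbk$, or $\Lambda_E$ with $E/K$ finite. Then $\Alt^r_\Sigma(B)={\bigcap}^rH^1(G_\Sigma,T\otimes B)$. In the first two cases, if $H$ is a submodule of $H^1(G_\Sigma,T\otimes B)$, then ${\bigcap}^rH$ is the set of forms whose slices all lie in $H$.
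\end{lemma}

\begin{proof}
Put $Y_B:=Y\otimes_{\Lambda_E}B$, so that $H^1(G_\Sigma,T\otimes B)=Y_B^*$. The map $Y_B\to Y_B^{**}$ is bijective if $B$ is self-injective. If $B=\Lambda_E$, then $B$-duals agree with $\cO$-duals, so the map is surjective with torsion kernel. This proves the first claim. In the self-injective case $H^*=Y_B/H^\perp$ and $H=H^{\perp\perp}$, and a form factors through $Y_B/H^\perp$ exactly when its slices vanish on $H^\perp$.
\end{proof}

In particular, reduction of values defines maps
\[ {\bigcap}^r\Sel(\cF^\fn,A_{m+1})\to{\bigcap}^r\Sel(\cF^\fn,A_m). \]
They commute with $v_\fq$ and $\varphi_\fq$, because $(f\xi)(y)=f(\xi_y)$. Likewise, by Shapiro's lemma, corestriction on exterior biduals is given by projecting values from one group ring to another.

\subsection{The modules of systems}

\subsubsection{Euler systems}
For $\fq\notin S$ and a Frobenius element $\Fr_\fq$ put
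\[ P_\fq:=\det(1-x\Fr_\fq^{-1}\mid T^*(1))\big|_{x=\Fr_\fq^{-1}}={\det}_{\Lambda_E}(1-{\rm N}\fq^{-1}\Fr_\fq\mid T\otimes\Lambda_E). \]
The module $\ES_r(T,\cK)$ consists of the families $c_E\in\Alt^r_{S(E)}(\Lambda_E)$, indexed by the finite subextensions of $\cK/K$, such that for $E\subseteq E'$ projection of values sends
\begin{equation}\label{euler}
c_{E'}\longmapsto\Bigl(\prod_{\fq\in S(E')\setminus S(E)}P_\fq\Bigr)c_E.
\end{equation}
Let $\cE$ be the set of finite extensions of $K_\infty$ in $\cK$. As $K_\infty/K$ is unramified outside $p$, passage to the limit identifies Euler systems with the families $(c_E)_{E\in\cE}$ that satisfy \eqref{euler}. We put $I(c_F):=\im(c_F)$.

\subsubsection{Kolyvagin and Stark systems}
Let $j\ge m$. For $r>0$, the module $\KS_r(A_m,\cF,\cP_j)$ consists of the families $\kappa_\fn\in{\bigcap}^r\Sel(\cF^\fn,A_m)$, for $\fn\in\cN_j$, such that
\begin{equation}\label{koly}
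\varphi_\fq\kappa_\fn=0\quad\text{and}\quad v_\fq\kappa_\fn=\varphi_\fq\kappa_{\fn/\fq}\qquad(\fq\mid\fn).
\end{equation}
By Lemma \ref{forms}, the first condition says that $\kappa_\fn\in{\bigcap}^r\Sel(\cF(\fn),A_m)$. We have used the generators $\sigma_\fq$ to suppress the customary factor $\bigotimes_{\fq\mid\fn}G_\fq$.

Order the primes, and write $v_\fn$ and $\varphi_\fn$ for the ordered products of the contractions at $\fq\mid\fn$. For $\fd\mid\fn$ let ${\rm sgn}(\fn,\fd)$ be the shuffle sign, so that $v_\fn={\rm sgn}(\fn,\fd)v_\fd v_{\fn/\fd}$. For $r\ge0$, the module $\St_r(A_m,\cF,\cP_j)$ consists of the families
\[ \epsilon_\fn\in{\bigcap}^{r+\nu(\fn)}\Sel(\cF^\fn,A_m)\quad\text{with}\quad\epsilon_\fd={\rm sgn}(\fn,\fd)\,v_{\fn/\fd}\,\epsilon_\fn\quad(\fd\mid\fn). \]
The regulator is defined by $\Reg(\epsilon)_\fn:=(-1)^{\nu(\fn)}\varphi_\fn\epsilon_\fn$. For a system $\xi$ of either kind, put $I_i(\xi):=\sum_{\nu(\fn)=i}\im(\xi_\fn)$.

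As in \cite[\S3.1]{MRkoly}, we pass to $\cT$ by setting
\[ \KS_r(\cT,\cF):=\varprojlim_m\varinjlim_j\KS_r(A_m,\cF,\cP_j), \]
and similarly for $\St_r(\cT,\cF)$.

\begin{remark}\label{limit rem}
This definition makes sense for all $r>0$ and without (H$_5^\cF$), as claim (i) below requires. In rank one it is the target of the derivative map in \cite[Th.~3.2.4]{MRkoly}. If (H$_5^\cF$) holds and $r=\chi(\cF)$, then Proposition \ref{stark} and Theorem \ref{rigid} show that the maps in the direct limit are bijective, and the same proofs show that the condition $K(\fq)\subseteq\cK$ has no effect on the modules. We therefore recover the inverse limits of \cite{bss2,bss3}. In this case a system $\xi$ for $\cT$ has a unique component $\xi^{(m)}$ indexed by $\cN_m$, and $I_i(\xi)$ denotes the set of elements of $R$ whose image lies in $I_i(\xi^{(m)})$ for every $m$.
\end{remark}

\subsection{Statement of the main result}

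\begin{theorem}\label{main}
Assume {\rm(H$_1$)}, {\rm(H$_2$)} and {\rm(H$_3$)}.
\begin{itemize}
\item[(i)] For every $r>0$ there is a canonical homomorphism
\[ \cD_r:\ES_r(T,\cK)\to\KS_r(\cT,\cF_{\rm can}), \]
and $\cD_r(c)_1=c_F$.
\end{itemize}
In claims {\rm(ii)} and {\rm(iii)}, let $\cF$ be $\cF_{\rm can}$ or $\cF_{\rm ur}$, assume {\rm(H$_5^\cF$)}, and put $r:=\chi(\cF)$ and $X:=H^1_{\cF^*}(K,\cT^\vee(1))^\vee$.
\begin{itemize}
\item[(ii)] One has $r=\sum_w\rk_\cO H^0(K_w,T^*(1))$, where $w$ runs over the archimedean and $p$-adic places if $\cF=\cF_{\rm can}$, and over the archimedean places if $\cF=\cF_{\rm ur}$. The $R$-module $\St_r(\cT,\cF)$ is free of rank one. If $r>0$, then $\Reg:\St_r(\cT,\cF)\to\KS_r(\cT,\cF)$ is an isomorphism.
\item[(iii)] Let $r>0$, and let $c\in\ES_r(T,\cK)$ be such that $\cD_r(c)\in\KS_r(\cT,\cF)$. Write $\cD_r(c)=a\omega$, with $a\in R$ and $\omega$ a basis. Then the following hold for all $i\ge0$.
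\begin{itemize}
\item[(a)] $I_i(\Reg^{-1}\cD_r(c))=a\Fitt^i_R(X)$. These ideals equal $\Fitt^i_R(X)$ for all $i$ if and only if $\cD_r(c)$ is a basis.
\item[(b)] $I_i(\cD_r(c))\subseteq a\Fitt^i_R(X)$, with equality if $R$ is a principal ideal ring.
\item[(c)] $I(c_F)=a\Fitt^0_R(X)$. This equals $\Fitt^0_R(X)$ if and only if either $\cD_r(c)$ is a basis or $\Fitt^0_R(X)=0$.
\end{itemize}
\item[(iv)] Assume {\rm(H$_5$)}. Then $\cF_{\rm can}$, $\cF_{\rm ur}$ and $\cF_{\rm rel}$ coincide and satisfy {\rm(H$_5^\cF$)}. If their common core rank $r$ is positive, then $\cD_r$ is surjective. In particular, there is an Euler system for which $a=1$ in claim {\rm(iii)}.
\end{itemize}
\end{theorem}

\begin{remark}\label{compare rem}
The statement in \cite{bss3} also assumes a condition (H$_0$) on Frobenius eigenvalues and a condition (H$_4$) for $p=3$. It omits the alternative $\Fitt^0_R(X)=0$ in claim (iii)(c), but this alternative is needed. Take $K=F=\QQ$, let $T$ be the Tate module of a non-CM elliptic curve of rank at least two, and let $p>3$ be such that $G_\QQ$ surjects onto ${\rm Aut}(T)$. The hypotheses of \cite[Th.~3.6(iii)]{bss3} then hold. The module $X$ is dual to the strict Selmer group and so has positive rank. For $c=0$ we get $I(c_F)=0=\Fitt^0_R(X)$, whereas $I_i(\Reg^{-1}\cD_r(c))\ne\Fitt^i_R(X)$ for large $i$.
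\end{remark}

\section{Selmer modules and Stark systems}\label{selmer sec}

In this section and the next, $\cF$ is $\cF_{\rm can}$ or $\cF_{\rm ur}$.

\subsection{The core rank}

\begin{lemma}\label{core}
If {\rm(H$_5^\cF$)} holds, then $\chi(\cF)$ is given by the formula in Theorem \ref{main}{\rm(ii)}. If {\rm(H$_5$)} holds, then $\cF$ imposes no condition at $S$ on $\cT$, $A_m$ or $\Tb$, and so {\rm(H$_5^\cF$)} holds.
\end{lemma}

\begin{proof}
Let $U_w\subseteq H^1(K_w,T)$ be obtained by applying the definition of $\cF$ to $T$ in place of $\cT$, and let $\overline U_w$ be its image in $H^1(K_w,\Tb)$. The augmentation $\cT\to T$ and the norm $T\to\cT$ respect the local conditions. Hence $\overline U_w$ contains $H^1_\cF(K_w,\Tb)$ and maps into $H^1_\cF(K_w,A_1)$. By (H$_5^\cF$) it is equal to $H^1_\cF(K_w,\Tb)$.

As $U_w$ is saturated, $\overline U_w=U_w/\varpi U_w$. The dimensions of $\overline U_w$ and $H^0(K_w,\Tb)$ therefore exceed the ranks of $U_w$ and $H^0(K_w,T)$ by the same amount, namely $\dim H^1(K_w,T)[\varpi]$. By (F2),
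\[ \chi(\cF)=\sum_w\bigl(\rk U_w-\rk H^0(K_w,T)\bigr). \]
Put $h_w:=\rk H^0(K_w,T^*(1))$. The summand is $0$ at a prime not above $p$, and is $h_w-[K_w:\mathbb R]\rk T$ at an archimedean place. At $w\mid p$ it is $[K_w:\QQ_p]\rk T+h_w$ for $\cF_{\rm can}$. For $\cF_{\rm ur}$ it is smaller by $h_w$, since the annihilator of the universal norms is $H^1_{\rm ur}(K_w,T^\vee(1))$, which has corank $h_w$. Summing gives the formula.

Now assume (H$_5$) and let $w\in S$. By local duality $H^2(K_w,\Tb)=0$, and hence $H^2(K_w,T\otimes M)=0$ for every finitely generated $R$-module $M$. The rank computations above, applied to $\cT$, bound the rank of the torsion-free module $H^1_{/\cF}(K_w,\cT)$ by that of $H^2(K_w,\cT)$, so it vanishes. The vanishing of $H^2$ also shows that $H^1(K_w,\cT)$ surjects onto $H^1(K_w,A_m)$ and $H^1(K_w,\Tb)$.
\end{proof}

Until the end of \S\ref{koly sec} we assume (H$_5^\cF$), put $r:=\chi(\cF)\ge0$, and fix $j\ge m$. Auxiliary primes are taken from $\cP_j$.

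\subsection{Preliminary observations}

\begin{lemma}\label{socle}
One has $\Sel^*(\cF,A_m)^\vee=X/\varpi^mX$. For every modification $\cG$ of $\cF$,
\[ \Sel(\cG,A_m)[\fm]\simeq\Sel(\cG,\Tb)\quad\text{and}\quad\Sel^*(\cG,A_m)[\fm]\simeq\Sel^*(\cG,\Tb). \]
\end{lemma}

\begin{proof}
Let $W$ be $A_m$, $A_m^\vee(1)$ or $\cT^\vee(1)$. By (H$_1$) and \eqref{H0}, no subquotient of any $W^s$ has non-zero invariants. Generators of an ideal $J$ of $R$ give an exact sequence $0\to W[J]\to W\to W^s$, and it follows that $H^1(K,W[J])=H^1(K,W)[J]$. It remains to see, in the cases at hand, that the local conditions on $W[J]$ are the preimages of those on $W$.

Outside $S$ this is clear for unramified conditions, and follows from \eqref{local} and duality for modified ones. At $w\in S$ it holds for the dual modules because the annihilator of an image is a preimage. For $\Tb\simeq A_m[\fm]$ it follows from (H$_5^\cF$), provided that $\varpi^{m-1}:A_1\to A_m$ is injective on $H^1_{/\cF}(K_w,-)$.

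To check this, suppose that the image of $z\in H^1(K_w,A_1)$ is the reduction of $y\in H^1_\cF(K_w,\cT)$. Then $y$ vanishes in $H^1(K_w,A_{m-1})$, so $y=\varpi^{m-1}y'$, and $y'\in H^1_\cF(K_w,\cT)$ by saturation. The difference between $z$ and the reduction of $y'$ comes from $H^0(K_w,A_{m-1})$. It therefore lifts to a torsion class of $H^1(K_w,\cT)$, and all torsion classes lie in $H^1_\cF(K_w,\cT)$.
\end{proof}

\begin{lemma}\label{cheb}
Let $h\in H^1(K,\Tb)$ and $h'\in H^1(K,\Tb^\vee(1))$. There are infinitely many primes in $\cP_j$ at which each non-zero member of $\{h,h'\}$ has non-zero localization.
\end{lemma}

\begin{proof}
Suppose $h\ne0$. By (H$_3$), its restriction to $G_{L_j}$ is a non-zero equivariant homomorphism. By (H$_1$) the image spans $\Tb$, so the induced map $G_{L_j}\to\Tb/(\tau-1)\Tb$ is non-zero. Since $h(g\tau)=h(g)+h(\tau)$, the set of $g\in G_{L_j}$ with $h(g\tau)\in(\tau-1)\Tb$ has measure at most $1/p$. The same holds for $h'$ if $h'\ne0$. As $2/p<1$, some $g$ avoids both sets. Now apply Chebotarev's theorem to $g\tau$ in the extension of $L_j$ cut out by $h$ and $h'$.
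\end{proof}

\begin{lemma}\label{exchange}
Let $B$ be $R_m$ or $\Bbbk$, put $A:=T\otimes B$, and let $\cG$ be a modification of $\cF$ away from $\fl\in\cP_j$. If $\varphi_\fl:\Sel(\cG,A)\to B$ is surjective, then $\Sel^*(\cG(\fl),A)$ is the kernel of $\loc_\fl$ on $\Sel^*(\cG,A)$.
\end{lemma}

\begin{proof}
By (F1), $\Sel^*(\cG_\fl,A)=\Sel^*(\cG,A)$. A class in $\Sel^*(\cG(\fl),A)$ thus lies in $\Sel^*(\cG,A)$. Its localization annihilates both the unramified and the transverse subgroup, and so is zero. The reverse inclusion is clear.
\end{proof}

\subsection{Stark systems}
Put $H_\fn:=\Sel(\cF^\fn,A_m)$. We call $\fn\in\cN_j$ \emph{large} if
\[ \Sel(\cF_\fn,\Tb)=\Sel^*(\cF^\fn,\Tb)=0. \]
By Lemma \ref{socle} the same vanishing then holds for $A_m$. By Lemma \ref{cheb} every element of $\cN_j$ divides a large one.

\begin{lemma}\label{free}
If $\fn$ is large, then $H_\fn$ is free of rank $r+\nu(\fn)$, and it surjects onto $\Sel(\cF^\fn,A_{m'})$ for $m'\le m$.
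\end{lemma}

\begin{proof}
Put $\nu:=\nu(\fn)$ and $H':=\Sel^*(\cF_\fn,A_m)$. By (F1) and \eqref{local} there is an exact sequence
\[ 0\to H_\fn\to R_m^{2\nu}\to(H')^\vee\to0. \]
By Lemma \ref{socle} and \eqref{dimension}, the socles of $H_\fn$ and $H'$ have dimensions $\nu+r$ and $\nu-r$. These modules therefore embed in $R_m^{\nu+r}$ and $R_m^{\nu-r}$, and a count of lengths shows that both embeddings are bijective.

Being injective, $H_\fn$ is a direct summand of $R_m^{2\nu}$. Hence $H_\fn/\varpi^{m'}H_\fn$ embeds in $\Sel(\cF^\fn,A_{m'})$, which has the same length.
\end{proof}

For $\fd\mid\fn$ define $\psi^\fd=(\psi^\fd_\fq)_{\fq\mid\fn}$ by $\psi^\fd_\fq:=-\varphi_\fq$ if $\fq\mid\fd$, and $\psi^\fd_\fq:=v_\fq$ otherwise. If $\fn$ is large, then (F1) gives an exact sequence
\begin{equation}\label{presentation}
0\to\Sel(\cF(\fd),A_m)\to H_\fn\xrightarrow{\psi^\fd}R_m^{\nu(\fn)}\to\Sel^*(\cF(\fd),A_m)^\vee\to0.
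\end{equation}

\begin{proposition}\label{stark}
The module $\St_r(A_m,\cF,\cP_j)$ is free of rank one, and a basis $\epsilon$ satisfies $I_i(\epsilon)=\Fitt^i_R(X)R_m$ for all $i$. Increasing $j$ and decreasing $m$ both take bases to bases.
\end{proposition}

\begin{proof}
If $\fn\mid\fn'$ are large, then by (F1) the map $(v_\fq)_{\fq\mid\fn'/\fn}:H_{\fn'}\to R_m^{\nu(\fn'/\fn)}$ is surjective with kernel $H_\fn$. Thus $v_{\fn'/\fn}$ identifies the top exterior powers of these free modules. As large ideals are cofinal, $\epsilon\mapsto\epsilon_\fn$ is an isomorphism onto ${\bigcap}^{r+\nu(\fn)}H_\fn\simeq R_m$ for every large $\fn$. With Lemma \ref{free}, this proves the first and last assertions.

Let $\epsilon$ be a basis and let $\fn$ be large with $\nu(\fn)\ge i$. By \eqref{presentation} with $\fd=1$, the matrix with rows $(v_\fq)_{\fq\mid\fn}$ presents $X/\varpi^mX$. For $\fd\mid\fn$, the ideal $\im(\epsilon_\fd)$ is generated by the maximal minors of the rows indexed by $\fq\mid\fn/\fd$. The sum of these ideals over $\nu(\fd)=i$ is therefore the $i$-th Fitting ideal. Letting $\fn$ grow gives the result.
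\end{proof}

\section{Kolyvagin systems and generating polynomials}\label{koly sec}

In this section $r>0$.

\subsection{Reinterpreting the relations}
Let $\fn=\fq_1\cdots\fq_s$ with the primes in order. Introduce variables $t_\fq$ for $\fq\mid\fn$, and put $\theta_\fq:=v_\fq-t_\fq\varphi_\fq$. To forms $\kappa_\fd\in{\bigcap}^rH_\fd$ we attach the polynomial $\kappa(t):=\sum_{\fd\mid\fn}t^\fd\kappa_\fd$, with coefficients in ${\bigcap}^rH_\fn$. Since $v_\fq\kappa_\fd=0$ for $\fq\nmid\fd$,
\[ \theta_\fq\kappa(t)=\sum_{\fd\mid\fn/\fq}t^\fd\Bigl(t_\fq(v_\fq\kappa_{\fd\fq}-\varphi_\fq\kappa_\fd)-t_\fq^2\,\varphi_\fq\kappa_{\fd\fq}\Bigr). \]
The relations \eqref{koly} for all divisors of $\fn$ are thus equivalent to
\begin{equation}\label{linear} \theta_\fq\kappa(t)=0\qquad(\fq\mid\fn). \end{equation}
For a Stark system $\epsilon$, the definitions give
\begin{equation}\label{reg} \Reg(\epsilon)(t)=\theta_{\fq_1}\cdots\theta_{\fq_s}\epsilon_\fn. \end{equation}
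This satisfies \eqref{linear}, so $\Reg(\epsilon)$ is a Kolyvagin system.

We now fix a basis $\epsilon$ of $\St_r(A_m,\cF,\cP_j)$ and put $\omega:=\Reg(\epsilon)$. By \eqref{reg}, the form $\omega_\fd$ is the contraction of $\epsilon_\fn$ by the components of $\psi^\fd$. Taking $\fn$ large, we see from \eqref{presentation} that
\begin{equation}\label{image} \im(\omega_\fd)=\Fitt^0_{R_m}\bigl(\Sel^*(\cF(\fd),A_m)^\vee\bigr). \end{equation}

\subsection{The regulator isomorphism}

\begin{lemma}\label{unimodular}
For each $\fq\in\cP_j$ there is an ideal $\fd(\fq)\in\cN_j$, prime to $\fq$, for which $\varphi_\fq\omega_{\fd(\fq)}$ is unimodular. In particular, $\omega_{\fd(\fq)}$ is unimodular.
\end{lemma}

\begin{proof}
Among the structures $\cG=\cF_\fq(\fd)$, choose one for which $\dim\Sel^*(\cG,\Tb)$ is minimal. Suppose this dimension is positive. Then $\Sel(\cG,\Tb)\ne0$ by \eqref{dimension}, because $r\ge1$. Lemma \ref{cheb} gives a prime $\fl\nmid\fq\fd$ at which both groups localize non-trivially, and Lemma \ref{exchange} then contradicts minimality.

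Hence $\Sel^*(\cG,A_m)=0$ by Lemma \ref{socle}. If $\fn$ is a large multiple of $\fq\fd$, then (F1) shows that $(\varphi_\fq,\psi^\fd):H_\fn\to R_m^{1+\nu(\fn)}$ is surjective. Its components are thus part of a basis of $H_\fn^*$. Contracting $\epsilon_\fn$ by them gives a unimodular form, and this form is $\varphi_\fq\omega_\fd$.
\end{proof}

\begin{theorem}\label{rigid}
The map $\Reg:\St_r(A_m,\cF,\cP_j)\to\KS_r(A_m,\cF,\cP_j)$ is bijective.
\end{theorem}

\begin{proof}
Fix $\fd_0$ with $\omega_{\fd_0}$ unimodular. Its existence shows that $\Reg$ is injective. Let $\kappa$ be a Kolyvagin system and $\fn_0\in\cN_j$ a multiple of $\fd_0$. It suffices to find $a\in R_m$ with $\kappa_\fd=a\omega_\fd$ for all $\fd\mid\fn_0$, since the case $\fd=\fd_0$ shows that $a$ is independent of $\fn_0$.

Choose a large $\fn$ divisible by $\fn_0$ and by $\fd(\fq)$ for every $\fq\mid\fn_0$. Let $Q$ be the localization of $R_m[t]=R_m[t_\fq:\fq\mid\fn]$ at the prime ideal $\fm R_m[t]$. Polynomials outside this ideal are non-zero-divisors, so $R_m[t]\subseteq Q$.

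We regard $\kappa(t)$ and $\omega(t)$ as $r$-forms on $H_\fn^*\otimes_{R_m}Q$, which is free of rank $r+\nu(\fn)$ over the local ring $Q$. The form $\omega(t)$ is unimodular, because one of its coefficients is. By \eqref{reg}, the $\nu(\fn)$ elements $\theta_\fq$ are therefore part of a basis, and the quotient by them is free of rank $r$. By \eqref{linear} both forms factor through this quotient, so
\[ \kappa(t)=\alpha\,\omega(t)\quad\text{for some }\alpha\in Q. \]

Let $\fq\mid\fn_0$. By the first relation in \eqref{koly}, neither $\varphi_\fq\kappa(t)$ nor $\varphi_\fq\omega(t)$ involves $t_\fq$. The latter has the unimodular coefficient $\varphi_\fq\omega_{\fd(\fq)}$. The equation $\varphi_\fq\kappa(t)=\alpha\,\varphi_\fq\omega(t)$ thus expresses $\alpha$ as a quotient of two polynomials that do not involve $t_\fq$. In particular, the derivation $\partial_\fq:=\partial/\partial t_\fq$ of $Q$ kills $\alpha$.

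Write $\kappa(t)=\sum_{\fd\mid\fn_0}t^\fd\kappa^{[\fd]}$, where $\kappa^{[\fd]}$ involves only the variables indexed by $\fn/\fn_0$, and similarly for $\omega(t)$. Both polynomials have degree at most one in each variable, so these coefficients are extracted by products of the operators $\partial_\fq$ and $1-t_\fq\partial_\fq$ for $\fq\mid\fn_0$. Those operators commute with $\alpha$, whence $\kappa^{[\fd]}=\alpha\,\omega^{[\fd]}$.

Finally choose $y\in{\bigwedge}^rH_\fn^*$ with $\omega_{\fd_0}(y)=1$. Eliminating $\alpha$ gives the polynomial identity
\[ \omega^{[\fd_0]}(y)\,\kappa^{[\fd]}=\kappa^{[\fd_0]}(y)\,\omega^{[\fd]}. \]
At $t=0$ this reads $\kappa_\fd=\kappa_{\fd_0}(y)\,\omega_\fd$, as required.
\end{proof}

\subsection{The ideals of a Kolyvagin system}\label{pir sec}

\begin{proposition}\label{pir}
One has $I_i(\omega)\subseteq\Fitt^i_R(X)R_m$, with equality if $R$ is a principal ideal ring.
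\end{proposition}

\begin{proof}
Since $\im(\omega_\fd)\subseteq\im(\epsilon_\fd)$, the inclusion follows from Proposition \ref{stark}.

If the local ring $R$ is principal, then it is a domain, so $R=\cO$. Put $V_\fd:=\Sel^*(\cF(\fd),A_m)$. We claim that for every $\fd$ there is a prime $\fl\nmid\fd$ such that $V_{\fd\fl}$ is obtained from $V_\fd$ by removing a largest cyclic summand (which is zero if $V_\fd=0$). Starting from $\fd=1$, after $i$ steps we reach an ideal $\fd$ with $\nu(\fd)=i$ and $\Fitt^0(V_\fd^\vee)=\Fitt^i(V_1^\vee)$. Equality then follows from \eqref{image}.

To prove the claim, note that $r>0$, so by \eqref{presentation} and the Smith normal form $\Sel(\cF(\fd),A_m)$ contains a free submodule $R_mh$ of rank one. Let $h'\in V_\fd$ generate a cyclic submodule of maximal length. By Lemma \ref{socle}, we may apply Lemma \ref{cheb} to generators of the socles of $R_mh$ and $R_mh'$. The local cohomology of $\Tb$ and $\Tb^\vee(1)$ at the resulting prime $\fl$ injects into that of $A_m$ and $A_m^\vee(1)$, by \eqref{local} and duality. So $\loc_\fl$ is injective on $R_mh$ and on $R_mh'$.

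It follows that $\varphi_\fl(h)$ is a unit, and so $V_{\fd\fl}=\ker(\loc_\fl|V_\fd)$ by Lemma \ref{exchange}. The module $\loc_\fl(V_\fd)$ is unramified, hence cyclic, and is killed by the annihilator of $h'$. It is therefore equal to $\loc_\fl(R_mh')$, and $V_\fd=R_mh'\oplus V_{\fd\fl}$.
\end{proof}

\section{Kolyvagin derivatives and leading terms}\label{der sec}

In this section $r>0$ is arbitrary, (H$_5^\cF$) is not assumed, and $c\in\ES_r(T,\cK)$.

\subsection{The coefficient rings}
For $E\in\cE$ we choose a decomposition $\Gal(E/K)=\Delta\times\Gamma$, where $\Delta=\Gal(E/K_\infty)$ is finite and $\Gamma\simeq\ZZ_p^d$.

\begin{lemma}\label{regular}
Let $M$ be a finitely generated $\cO[\Delta]$-module. The elements $P_\fq$ for $\fq\notin S$, and $\gamma-1$ for $1\ne\gamma\in\Gamma$, act injectively on $M[[\Gamma]]$.
\end{lemma}

\begin{proof}
By passage to the limit and d\'evissage we may take $M=\Bbbk$. The ring $\Bbbk[[\Gamma]]$ is a domain in which every $\gamma\ne1$ is transcendental over $\Bbbk$. The image of $P_\fq$ is a polynomial with constant term one in $\Fr_\fq^{-1}$, and $\Fr_\fq$ is non-trivial on $K_\infty$.
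\end{proof}

Fix $m$ and $\fn\in\cN_{m+1}$, and put $\nu:=\nu(\fn)$. Let $F(\fn)$ be the compositum of $F$, $K(1)$ and the fields $K(\fq)$ for $\fq\mid\fn$. Put $E(\fn):=F(\fn)K_\infty$ and $S_\fn:=S\cup\{\fq\mid\fn\}$. By considering ramification one has
\[ \Gal(E(\fn)/E(1))=\Gal(F(\fn)/F(1))=\prod_{\fq\mid\fn}G_\fq. \]
Put $x_\fq:=\sigma_\fq^{-1}-1$, so that $\sigma_\fq$ acts on each $T\otimes M$ as $1+x_\fq$. We work in the rings
\[ B:=\Lambda_{E(\fn)}/(\varpi^m,\,x_\fq^3:\fq\mid\fn)\quad\twoheadrightarrow\quad C:=\Lambda_{F(\fn)}/(\varpi^m,\,x_\fq^3:\fq\mid\fn). \]
Since $p$ is odd and $p^m$ divides each $\#G_\fq$, the corresponding quotient of $\cO[\prod G_\fq]$ is the truncated polynomial ring $C_0:=(\cO/\varpi^m)[x_\fq:\fq\mid\fn]/(x_\fq^3)$. The ring $C$ is free over $C_0$, and $B=C'[[\Gamma]]$ for a quotient $C'$ of $\cO[\Delta]$ that is free over $C_0$. In particular, the annihilator of $x_\fq$ in $B$ is $(x_\fq^2)$, and by Lemma \ref{regular} the element $P_\fq$ is a non-zero-divisor in $B/(x_\fq)$.

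Let $I\subset C$ be the ideal generated by the $x_\fq$. The associated graded ring of $C$ is $(\Lambda_{F(1)}/\varpi^m)[x_\fq]/(x_\fq^3)$. For $b\in I^s$ we write $[b]_s$ for the image of $b$ in the degree $s$ part of its quotient $R_m[x_\fq]/(x_\fq^3)$.

For $\fq\mid\fn$, the restriction of $\Fr_\fq$ to $F(\fn)$ lies in $\prod_{\fl\ne\fq}G_\fl$. Also $\det(1-\tau\mid T)=0$. Hence $P_\fq\in I$, and
\[ u_\fq:=[P_\fq]_1=\sum_{\fl\mid\fn}u_{\fq\fl}\,x_\fl, \]
where the coefficients are independent of $\fn$ and $u_{\fq\fq}=0$.

\subsection{The tame relation}
Put $Y:=Y_{E(\fn),S_\fn}$, and choose a cocycle $Z:G_{S_\fn}\to T\otimes Y$ that corresponds under \eqref{represent} to the identity of $Y$. A homomorphism $h:Y\to M$ then corresponds to the class of $h\circ Z$. Applying \eqref{vphi} to $Z$, with the adjugate taken on $T\otimes\Lambda_{E(\fn)}$, gives elements $v_\fq,\varphi_\fq\in Y$. Evaluation at these elements recovers the maps of the same name on $H^1(G_{S_\fn},A_m)$.

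\begin{lemma}\label{tame}
For $\fq\mid\fn$ one has $P_\fq v_\fq=x_\fq\varphi_\fq$ in $Y\otimes_{\Lambda_{E(\fn)}}B$.
\end{lemma}

\begin{proof}
We drop the index $\fq$ and put $e:={\rm N}\fq-1$. As $p^{m+1}\mid e$, in $B$ we have
\[ \sum_{i=0}^{e-1}(1+x)^i=e+\binom e2x+\binom e3x^2=0. \]
Over $B$, therefore, $\sigma^e$ acts trivially and $Z(\sigma^e)=0$. The same is true of wild inertia. Evaluating $Z$ on the tame relation $\Fr\cdot\sigma=\sigma^{e}\cdot\sigma\cdot\Fr$ gives
\[ (1-\Fr)Z(\sigma)=-xZ(\Fr). \]
Now apply $\lambda\circ\adj(1-\Fr)$, and note that $\det(1-\Fr\mid T\otimes B)=P_\fq$.
\end{proof}

Let $c_\fn\in\Alt^r_{S_\fn}(B)$ be the image of $c_{E(\fn)}$. For $\fq\mid\fn$, the form $c_{\fn/\fq}$ has values in $B/(x_\fq)$. Its slices are unramified at $\fq$, so $v_\fq c_{\fn/\fq}=0$.

\begin{lemma}\label{congruences}
For $\fq\mid\fn$ the following relations hold:
\begin{align}
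c_\fn&\equiv P_\fq\,c_{\fn/\fq}\pmod{x_\fq},\label{c1}\\
P_\fq\,v_\fq c_\fn&=x_\fq\,\varphi_\fq c_\fn,\label{c2}\\
v_\fq c_\fn&\equiv x_\fq\,\varphi_\fq c_{\fn/\fq}\pmod{x_\fq^2}.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
The first is \eqref{euler}, and the second follows from Lemma \ref{tame}. For the third, take $y\in{\bigwedge}^{r-1}Y$. By \eqref{c1} we can write $(v_\fq c_\fn)(y)=x_\fq b$ with $b\in B$. By \eqref{c2}, the element $P_\fq b-(\varphi_\fq c_\fn)(y)$ is killed by $x_\fq$, and so is divisible by $x_\fq$. Using \eqref{c1} again, we get
\[ P_\fq\,b\equiv P_\fq\,(\varphi_\fq c_{\fn/\fq})(y)\pmod{x_\fq}, \]
and $P_\fq$ can be cancelled.
\end{proof}

\subsection{The leading term}
We now project the values of $c_\fn$ to $C$.

\begin{lemma}\label{leading}
The values of $c_\fn$ lie in $I^{\nu(\fn)}$. There are unique forms $\kappa_\fd\in\Alt^r_{S_\fd}(R_m)$, for $\fd\in\cN_{m+1}$, such that the leading terms $\hat c_\fn:=[c_\fn]_{\nu(\fn)}$ satisfy
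\begin{equation}\label{expansion}
\hat c_\fn=\sum_{\fd\mid\fn}x^\fd\,u^{\fn/\fd}\,\kappa_\fd\qquad\text{for all }\fn\in\cN_{m+1}.
\end{equation}
The form $\kappa_1$ is the reduction of $c_F$.
\end{lemma}

\begin{proof}
We use induction on $\nu$. The case $\fn=1$ follows from \eqref{euler}, as $S(F(1))=S(F)$. In general, \eqref{c1} shows that the values of $c_\fn$ lie in $I^\nu+(x_\fq)$ for each $\fq\mid\fn$. As $C$ is free over $C_0$, and a monomial of degree less than $\nu$ omits some variable, they lie in $I^\nu$.

By \eqref{c1} again, $\hat c_\fn|_{x_\fq=0}=u_\fq\hat c_{\fn/\fq}$. So the inductive hypothesis shows that
\[ \hat c_\fn-\sum_{\fd\mid\fn,\ \fd\ne\fn}x^\fd u^{\fn/\fd}\kappa_\fd \]
vanishes whenever one of the variables is set to zero. Being homogeneous of degree $\nu$, it is equal to $x^\fn\kappa_\fn$ for a unique $\kappa_\fn$.
\end{proof}

\begin{proposition}\label{relations}
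The forms $\kappa_\fn$ satisfy the relations \eqref{koly}.
\end{proposition}

\begin{proof}
Fix $\fq\mid\fn$. For $\fd\mid\fn/\fq$ put $a_\fd:=v_\fq\kappa_{\fd\fq}-\varphi_\fq\kappa_\fd$ and $b_\fd:=\varphi_\fq\kappa_{\fd\fq}$, and recall that $v_\fq\kappa_\fd=0$. By induction on $\nu$, both $a_\fd$ and $b_\fd$ vanish for $\fd\ne\fn/\fq$. Substituting \eqref{expansion} into the degree $\nu$ part of \eqref{c3} gives
\[ 0\equiv v_\fq\hat c_\fn-x_\fq\varphi_\fq\hat c_{\fn/\fq}\equiv\sum_{\fd\mid\fn/\fq}x^\fd u^{\fn/\fd\fq}\,x_\fq a_\fd=x^\fn a_{\fn/\fq}\pmod{x_\fq^2}. \]
So $a_{\fn/\fq}=0$. The degree $\nu+1$ part of \eqref{c2} then gives
\[ 0=u_\fq v_\fq\hat c_\fn-x_\fq\varphi_\fq\hat c_\fn=\sum_{\fd\mid\fn/\fq}x^\fd u^{\fn/\fd\fq}\bigl(u_\fq x_\fq a_\fd-x_\fq^2b_\fd\bigr)=-x_\fq x^\fn b_{\fn/\fq}. \]
The monomial $x_\fq x^\fn$ contains no cube, so $b_{\fn/\fq}=0$.
\end{proof}

\begin{lemma}\label{unramified}
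The slices of $\kappa_\fn$ are unramified at every $w\in S$ not above $p$.
\end{lemma}

\begin{proof}
The inertia group $\cI_w$ has trivial image in $\Gamma$, so $H^1(\cI_w,T\otimes B)=M[[\Gamma]]$ with $M:=H^1(\cI_w,T\otimes C')$ finite. As $w$ does not split completely in $K_\infty$, some element of $G_{K_w}$ acts trivially on $M$ and has non-trivial image in $\Gamma$. By Lemma \ref{regular} it fixes no non-zero element of $M[[\Gamma]]$. Every class in $H^1(K_w,T\otimes B)$ is therefore unramified. Hence the slices of $c_\fn$ are unramified, also after projection to $C/I^{\nu+1}$.

The image $J$ of $\cI_w$ in $\Gal(F(\fn)/K)$ embeds in $\Gal(F(1)/K)$. So $I^\nu/I^{\nu+1}$ is free over the self-injective ring $(\cO/\varpi^m)[J]$, and is a direct summand of $C/I^{\nu+1}$ over that ring. The slices are thus unramified as classes with coefficients in $T\otimes I^\nu/I^{\nu+1}$. The claim follows for the coefficients of $\hat c_\fn$, and then for $\kappa_\fn$ by \eqref{expansion} and induction.
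\end{proof}

\subsection{The proof of Theorem \ref{main}(i)}
Write $\kappa^{(m)}$ for the family constructed above. By its uniqueness, $\kappa^{(j)}_\fn$ reduces to $\kappa^{(m)}_\fn$ when $j\ge m$ and $\fn\in\cN_{j+1}$.

For $w\in S$, the group $H^1(K_w,\cT)$ is the inverse limit of the finite groups $H^1(K_w,A_j)$, and the same holds for the unramified subgroups. Hence, if $j$ is large in terms of $m$, reduction to $A_m$ maps $H^1(K_w,A_j)$ for $w\mid p$, and $H^1_{\rm ur}(K_w,A_j)$ for $w\nmid p$, into $H^1_{\cF_{\rm can}}(K_w,A_m)$.

For such $j$, Lemmas \ref{unramified} and \ref{forms} show that $\kappa^{(m)}_\fn\in{\bigcap}^r\Sel(\cF_{\rm can}^\fn,A_m)$ for all $\fn\in\cN_{j+1}$. By Proposition \ref{relations},
\[ \cD_r(c):=(\kappa^{(m)})_m \]
belongs to $\KS_r(\cT,\cF_{\rm can})$. The map $\cD_r$ is linear over $\Lambda_\cK$, which acts on the target through $R$.

The expansion \eqref{expansion} depends on no choices other than the $\sigma_\fq$. Replacing $\sigma_\fq$ by $\sigma_\fq^e$ multiplies $[x_\fq]_1$ by $e$, and so leaves $\kappa_\fn\otimes\bigotimes_{\fq\mid\fn}\sigma_\fq$ unchanged. Thus $\cD_r$ is canonical. \qed

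\begin{remark}
Although we do not need this, $\cD_r$ is the usual derivative map. Modulo $p^m$, Kolyvagin's operator $\sum_ii\sigma_\fq^i$ sends $x_\fq$ to the norm element of $G_\fq$ and kills $x_\fq^2$. The classical derivative class $\kappa'_\fn$ is therefore the coefficient of $x^\fn$ in $\hat c_\fn$. By \eqref{expansion}, $\kappa'_\fn=\sum_{\fd\mid\fn}{\rm per}(U_{\fn/\fd})\kappa_\fd$, where $U_\fd:=(u_{\fq\fl})_{\fq,\fl\mid\fd}$ and ${\rm per}$ is the permanent. MacMahon's master theorem inverts this to
\[ \kappa_\fn=\sum_{\fd\mid\fn}\det(-U_{\fn/\fd})\,\kappa'_\fd, \]
which is the correction formula of \cite[App.~A]{MRkoly} that is used in \cite{bss2}.
\end{remark}

\section{Completion of the proof}

\subsection{Surjectivity of the derivative}\label{surj sec}
In this subsection we assume (H$_5$), put $\cF:=\cF_{\rm can}$, and assume that $r:=\chi(\cF)$ is positive. By Lemma \ref{core} and the global Euler characteristic formula, the complexes $P^1\to P^2$ of \S\ref{forms sec} satisfy $\rk P^1-\rk P^2=r$.

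\begin{lemma}\label{basic}
There is a system $c\in\ES_r(T,\cK)$ with $\im(c_E)=\Fitt^r_{\Lambda_E}(Y_{E,S(E)})$ for every $E\in\cE$.
\end{lemma}

\begin{proof}
Represent $R\Gamma(G_\Sigma,T\otimes\Lambda_E)$ by a complex of finite free modules $P^1\to P^2$, choose bases, and let $f_1,\dots,f_s\in(P^1)^*$ be the rows of the differential. The formula
\[ \delta_{E,\Sigma}(y_1\wedge\dots\wedge y_r):=\det(f_1,\dots,f_s,y_1,\dots,y_r) \]
defines a form on $Y_{E,\Sigma}$ whose ideal of values is $\Fitt^r(Y_{E,\Sigma})$. Any such complex is the direct sum of the minimal one and a complex with bijective differential, so $\delta_{E,\Sigma}$ is well-defined up to a unit. It commutes with base change in $E$.

For $\Sigma'\supseteq\Sigma$, the triangle in (F3) gives a representative whose differential is block triangular. The diagonal blocks are the differential for $\Sigma$ and the maps $1-\Fr_\fq$ on $T(-1)\otimes\Lambda_E$. Hence $\delta_{E,\Sigma'}=(\prod_{\fq\in\Sigma'\setminus\Sigma}P_\fq)\,\delta_{E,\Sigma}$ up to a unit.

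Consider the compact sets $Z_E:=\Lambda_E^\times\,\delta_{E,S(E)}$ for $E\in\cE$. We have shown that, for $E\subseteq E'$, every $c_{E'}\in Z_{E'}$ satisfies \eqref{euler} for some $c_E\in Z_E$. This $c_E$ is unique by Lemma \ref{regular}. The resulting maps $Z_{E'}\to Z_E$ are therefore transitive, and they are continuous because their graphs are closed. Any element of the non-empty set $\varprojlim_EZ_E$ has the required property.
\end{proof}

\begin{proposition}\label{surjective}
For $c$ as in Lemma \ref{basic}, the system $\cD_r(c)$ is a basis of $\KS_r(\cT,\cF)$.
\end{proposition}

\begin{proof}
The module is free of rank one by Proposition \ref{stark} and Theorem \ref{rigid}. Suppose that $\cD_r(c)\in\fm\,\KS_r(\cT,\cF)$. Take $m=1$ and $j$ large. By \eqref{expansion}, $\hat c_\fn\equiv0\pmod\fm$ for every $\fn\in\cN_j$. Writing $Y_C$ for the base change of $Y$ to $C$, this means that
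\begin{equation}\label{vanish}
[b]_{\nu(\fn)}\equiv0\pmod\fm\qquad\text{for all }b\in\Fitt^r_C(Y_C).
\end{equation}

By Lemma \ref{unimodular} and \eqref{image}, there is an $\fn\in\cN_j$ with $\Sel^*(\cF(\fn),\Tb)=0$. Choose one with $\nu=\nu(\fn)$ minimal. Then $\Sel^*(\cF^\fn,\Tb)=0$ too. By Lemma \ref{core} and \eqref{dimension}, the space
\[ H:=\Hom(Y,\Bbbk)=H^1(G_{S_\fn},\Tb)=\Sel(\cF^\fn,\Tb) \]
has dimension $r+\nu$. So there is a surjection $C^{r+\nu}\to Y_C$ that reduces to an isomorphism $\Bbbk^{r+\nu}\simeq H^*$.

Lift $v_\fq$ and $\varphi_\fq$ to $C^{r+\nu}$. By Lemma \ref{tame}, the $\nu$ vectors $P_\fq v_\fq-x_\fq\varphi_\fq$ are relations in $Y_C$, so their $\nu\times\nu$ minors lie in $\Fitt^r_C(Y_C)$. Modulo $\fm$, the degree $\nu$ parts of these minors are the coordinates of
\[ \bigwedge_{\fq\mid\fn}(u_\fq v_\fq-x_\fq\varphi_\fq)=\sum_{\fd\mid\fn}x^\fd u^{\fn/\fd}\bigwedge_{\fq\mid\fn}\psi^\fd_\fq \]
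with respect to a basis of ${\bigwedge}^\nu H^*$. By (F1), the cokernel of $\psi^\fd:H\to\Bbbk^\nu$ is dual to $\Sel^*(\cF(\fd),\Tb)$. By the choice of $\fn$, the product $\bigwedge_\fq\psi_\fq^\fd$ is thus non-zero precisely when $\fd=\fn$. The sum is therefore non-zero, which contradicts \eqref{vanish}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Claim (i) was proved in \S\ref{der sec}. The formula in claim (ii) is Lemma \ref{core}, and the rest of claim (ii) follows from Proposition \ref{stark} and Theorem \ref{rigid} by passing to the limit.

In claim (iii), each component of $\omega$ is a basis, and $I_i(a\xi)=aI_i(\xi)$ for every system $\xi$ over $R_m$. Since ideals of $R$ are $\varpi$-adically closed, the formulas in (a) and (b) follow from Propositions \ref{stark} and \ref{pir}. The formula in (c) is the case $i=0$ of (a), because $\Reg^{-1}(\cD_r(c))_1=\cD_r(c)_1$ is the reduction of $c_F$ at every level. The criteria for equality hold because $\Fitt^i_R(X)=R$ for large $i$ and because, by Nakayama's lemma, an ideal $J\ne0$ satisfies $aJ=J$ only if $a$ is a unit.

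Finally, claim (iv) follows from Lemma \ref{core} and Proposition \ref{surjective}. \qed

\end{document}
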